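\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\qc}{\langle X\rangle}

\title{Exact worst-case Cram\'er moderate deviations for martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be a martingale with quadratic characteristic $\qc_n$. Suppose that its differences satisfy the conditional Bernstein condition with parameter $\epsilon$, and that $\PP(|\qc_n-1|\ge t)\le C\exp\{-t^\alpha\delta^{-2}\}$. We determine, up to a factor $1+o(1)$, the largest and the smallest possible values of $\ln[\PP(X_n/\sqrt{\qc_n}>x)/(1-\Phi(x))]$ in the whole range $0\le x=o(\min\{\epsilon^{-1},\delta^{-1}\})$, and we do the same for $X_n$. For $\alpha=1$ this improves the bound of Fan and Shao. For $\alpha=2$ it shows that the bound they state is false, and gives the correct one. We deduce the exact zone of normal convergence and the asymptotically exact constants in the martingale Berry--Esseen bound. Randomly stopped sums and autoregressive processes are treated as applications.

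\medskip\noindent
\emph{Keywords:} martingales, Cram\'er's moderate deviations, Berry--Esseen bounds, exact constants.
\end{abstract}

\section{Introduction}

Let $(\eta_i)_{i\ge1}$ be i.i.d.\ random variables with mean zero, variance one and $\E e^{c|\eta_1|}<\infty$ for some $c>0$, and let $S_n=\sum_{i=1}^n\eta_i$. The absolute error of the normal approximation to $S_n/\sqrt n$ is $O(n^{-1/2})$, and Esseen \cite{E56} found the asymptotically best constant in this bound. The relative error is the subject of Cram\'er's theorem \cite{C38}: for $0\le x=o(\sqrt n)$,
\[
\bigg|\ln\frac{\PP(S_n/\sqrt n>x)}{1-\Phi(x)}\bigg|=O\bigg(\frac{1+x^3}{\sqrt n}\bigg),
\]
where $\Phi$ is the standard normal distribution function. Chapter VIII of Petrov \cite{P75} gives an account of the independent case.

Now let $X_n=\sum_{i=1}^n\xi_i$ be a martingale with quadratic characteristic $\qc_n$. Grama and Haeusler \cite{GH00} obtained Cram\'er type bounds for bounded differences. Fan, Grama and Liu \cite{FGL13} assumed only the conditional Bernstein condition with parameter $\epsilon$, which is (A1) below. They proved that if $|\qc_n-1|\le r$, and $x\epsilon$ and $r$ are small enough, then
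\begin{equation}\label{fgl}
\bigg|\ln\frac{\PP(X_n>x)}{1-\Phi(x)}\bigg|\le c\Big(x^3\epsilon+x^2r+(1+x)\big(\epsilon|\ln\epsilon|+\sqrt r\,\big)\Big).
\end{equation}
For the absolute error, the order $\epsilon|\ln\epsilon|$ and the dependence on $\qc_n-1$ are known to be optimal; see Bolthausen \cite{B82}, Mourrat \cite{M13} and Fan \cite{F19}.

Fan and Shao \cite{FS22} replaced the almost sure bound on $\qc_n$ by
\[
\PP(|\qc_n-1|\ge t)\le C\exp\{-t^\alpha\delta^{-2}\},\qquad t>0,
\]
with $\alpha=2$ in their Theorems 2.1 and 2.2 and $\alpha=1$ in their Remark 2.1. (We always refer to the arXiv version of \cite{FS22}.) In both cases they stated that, for $0\le x=o(\min\{\epsilon^{-1},\delta^{-1}\})$,
\begin{equation}\label{fs}
\bigg|\ln\frac{\PP(X_n/\sqrt{\qc_n}>x)}{1-\Phi(x)}\bigg|\le c\Big(x^3(\epsilon+\delta)+(1+x)\big(\epsilon|\ln\epsilon|+\delta|\ln\delta|\big)\Big),
\end{equation}
and likewise for $X_n$. In \cite{FS23} they considered the self-normalized martingale $X_n/(\sum\xi_i^2)^{1/2}$; for $\alpha=1$, their zone of normal convergence depends on $\delta$ through $x=o(\delta^{-1/2})$. More recently, Fang, Koike and Su \cite{FKS26} proved multi-dimensional moderate deviations. Su and Sun \cite{SS26} obtained absolute error bounds in high dimension, with a random quadratic characteristic, that are optimal up to logarithmic factors.

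In this paper we find the worst case of the left side of (\ref{fs}), including the constant, in the whole range and for every $\alpha>0$. The result is Theorem \ref{th1}. For $\alpha=1$ it shows that the exact order is
\begin{equation}\label{al1}
x^3\epsilon+x^4\delta^2+x^2\delta+(1+x)\big(\epsilon|\ln\epsilon|+\delta|\ln\delta|^{1/2}\big).
\end{equation}
Throughout the range, the terms in $\delta$ are of smaller order than those of (\ref{fs}). For $\alpha=2$, inequality (\ref{fs}) is false (Remark \ref{rem1} gives a short counterexample), and the exact order is
\begin{equation}\label{al2}
x^3(\epsilon+\delta)+x^{3/2}\delta^{1/2}+(1+x)\big(\epsilon|\ln\epsilon|+\delta^{1/2}|\ln\delta|^{1/4}\big).
\end{equation}
To our knowledge the constants are new even when $\qc_n=1$. For instance, among martingales with $|\xi_i|\le\epsilon$ and $\qc_n=1$, the largest Kolmogorov distance to $\Phi$ is
\begin{equation}\label{bdd}
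\Big(\frac{2}{3\pi\sqrt e}+o(1)\Big)\,\epsilon|\ln\epsilon|.
\end{equation}

Our main tool is an explicit function of the position and of the remaining variance. It is a supermartingale for every admissible $X$, and a small perturbation of it is a submartingale for an extremal $X$. This is a form of Lindeberg's method, used for martingales in \cite{B82}, and of the verification argument of stochastic control. The function is built with the Ornstein--Uhlenbeck semigroup, as in the generator approach to Stein's method \cite{Ba90}. The extremal martingales sharpen two ideas from \cite{B82,M13}: changing the conditional law near the threshold, and freezing the martingale there. In one step we use the conjugate measure of \cite{GH00}.

Section \ref{s2} contains the main results and Section \ref{s3} two applications. Section \ref{s4} collects the lemmas, and Sections \ref{s5}--\ref{s7} contain the proofs of the theorems.

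We write $\bP=1-\Phi$ and $\varphi=\Phi'$. By $\N$ and $B$ we denote a standard normal variable and a standard Brownian motion, independent of everything else. Positive constants $c$ may change from line to line and depend only on quantities that have been fixed. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. All asymptotic statements are uniform over the martingales concerned.

\section{Main results}\label{s2}

Let $(\xi_i,\F_i)_{1\le i\le n}$ be martingale differences, and put
\[
X_k=\sum_{i=1}^k\xi_i,\qquad \sigma_k^2=\E(\xi_k^2|\F_{k-1}),\qquad \qc_k=\sum_{i=1}^k\sigma_i^2 .
\]
Fix $\alpha,C>0$. For $\epsilon,\delta\in(0,\frac12]$ we consider two conditions.
\begin{description}
\item[(A1)] $|\E(\xi_i^k|\F_{i-1})|\le\frac12k!\,\epsilon^{k-2}\sigma_i^2$ for all $k\ge2$ and $1\le i\le n$.
\item[(A2)] $\PP(|\qc_n-1|\ge t)\le C\exp\{-t^\alpha\delta^{-2}\}$ for all $t>0$.
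\end{description}
Let $\M(\epsilon,\delta)$ be the class of martingales, of any finite length $n$, that satisfy both. Since $k!/2\ge3^{k-2}$, condition (A1) holds whenever $|\xi_i|\le3\epsilon$.

We treat normalized ($\theta=\frac12$) and standardized ($\theta=0$) martingales together. For $\theta\in\{0,\frac12\}$ let
\[
U=X_n/\qc_n^{\theta},\qquad \Lambda(X,x)=\ln\frac{\PP(U>x)}{\bP(x)},
\]
with $U=0$ if $\qc_n=0$. The effect of the differences is described by
\[
m(x)=\frac{\varphi(x)}{\bP(x)},\qquad a(x)=\epsilon\Big(\frac{x^2}2+\kappa|\ln\epsilon|\Big),\qquad \kappa=\E|\N^2-1|=\sqrt{\frac8{\pi e}} .
\]
The effect of $\qc_n$ is described by
\[
H_{1/2}(h)=2(1+h^2)\Phi(h)+2h\varphi(h),\qquad H_0(h)=2e^{h^2}\Phi(2h),\qquad h\in\mathbf R .
\]
Both functions are positive and strictly increasing, with $H_\theta(0)=1$. Moreover,
\begin{equation}\label{H}
\begin{gathered}
\ln H_\theta(h)\sim\sqrt{8/\pi}\,h\qquad(h\to0),\\
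\ln H_0(\pm h)\sim\pm h^2,\quad \ln H_{1/2}(h)\sim2\ln h,\quad \ln H_{1/2}(-h)\sim-h^2/2\qquad(h\to\infty).
\end{gathered}
\end{equation}
For $x\ge0$ and $r>0$ define
\[
L_\pm(r)=m(x)a(x)+\Big|\ln H_\theta\big(\pm m(x)\sqrt{r/2}\,\big)\Big| .
\]

The following theorem gives the exact worst case in both directions.

\begin{thm}\label{th1}
Let $\theta\in\{0,\frac12\}$, $x\ge0$ and
\[
r_*=r_*(x)=\bigg(\delta^2\Big(\frac{x^2}2+\frac{|\ln\delta|}\alpha\Big)\bigg)^{1/\alpha}.
\]
Then, as $(1+x)(\epsilon+\delta)\to0$,
\[
\sup_{X\in\M(\epsilon,\delta)}\Lambda(X,x)\sim L_+(r_*)\qquad\text{and}\qquad
\inf_{X\in\M(\epsilon,\delta)}\Lambda(X,x)\sim-L_-(r_*).
\]
Both relations remain true if the class is restricted by $|\xi_i|\le3\epsilon$, or if $U$ is replaced by $-U$.
\end{thm}

Dropping the constants gives the order of the error and the zone of normal convergence. The cases $\alpha=1$ and $\alpha=2$ are (\ref{al1}) and (\ref{al2}).

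\begin{corollary}\label{co1}
For $x\ge0$, as $(1+x)(\epsilon+\delta)\to0$,
\[
\sup_{X\in\M(\epsilon,\delta)}|\Lambda(X,x)|\asymp x^3\epsilon+(x^{1+\alpha}\delta)^{\frac1\alpha}+(x^{1+\alpha}\delta)^{\frac2\alpha}+(1+x)\Big(\epsilon|\ln\epsilon|+(\delta^2|\ln\delta|)^{\frac1{2\alpha}}\Big).
\]
In particular, $\PP(U>x)/\bP(x)\to1$ uniformly over $\M(\epsilon,\delta)$ if and only if
\[
x=o\big(\min\{\epsilon^{-1/3},\delta^{-1/(1+\alpha)}\}\big).
\]
\end{corollary}

We also obtain the asymptotically exact Berry--Esseen bound.

\begin{corollary}\label{co2}
As $\epsilon+\delta\to0$,
\[
\sup_{X\in\M(\epsilon,\delta)}\ \sup_{x\in\mathbf R}\big|\PP(U\le x)-\Phi(x)\big|\sim\frac2{\pi\sqrt e}\,\epsilon|\ln\epsilon|+\frac{\sqrt2}\pi\Big(\frac{\delta^2|\ln\delta|}\alpha\Big)^{\frac1{2\alpha}}.
\]
Over martingales with $|\xi_i|\le\epsilon$ and $\qc_n=1$, the supremum is given by (\ref{bdd}).
\end{corollary}

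Theorem \ref{th1} is deduced from the next result, which assumes nothing about $\qc_n$. When $|\qc_n-1|\le r$, it gives the exact form of (\ref{fgl}).

\begin{thm}\label{th2}
Let $\theta\in\{0,\frac12\}$, $x\ge0$, $r>0$ and $(1+x)\epsilon+r\to0$.
\begin{description}
\item[{[i]}] Every martingale satisfying (A1) obeys
\begin{align*}
\PP(U>x)&\le\bP(x)\,e^{(1+o(1))L_+(r)}+\PP(|\qc_n-1|>r),\\
\PP(U>x)&\ge\bP(x)\,e^{-(1+o(1))L_-(r)}-\PP(|\qc_n-1|>r).
\end{align*}
\item[{[ii]}] For each sign there is a martingale with $|\xi_i|\le3\epsilon$ and $|\qc_n-1|\le r$ such that
\[
\Lambda(X,x)\sim\pm L_\pm(r)\qquad\text{and}\qquad \PP(\qc_n\ne1)\le\big(\sqrt r\,e^{-x^2/2}\big)^{1-o(1)}.
\]
If $L_\pm(r)\sim m(x)a(x)$, it can be chosen with $\qc_n=1$.
\end{description}
\end{thm}

\begin{rem}\label{rem1}
The failure of (\ref{fs}) for $\alpha=2$ can be seen directly. Let $(S_k)$ be the simple random walk, and put
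\[
k_0=n-\lfloor\sqrt n\rfloor,\qquad \tau=\min\{k\ge k_0:S_k=0\}\wedge n,\qquad X_k=S_{k\wedge\tau}/\sqrt n .
\]
Then $|\qc_n-1|\le n^{-1/2}$, so (A1) and (A2) hold with $\alpha=2$, $C=e$ and $\epsilon=\delta=n^{-1/2}$. We have $\PP(|S_{k_0}|\le n^{1/4})\ge cn^{-1/4}$, and from such a position the walk reaches $0$ within $\lfloor\sqrt n\rfloor$ steps with probability at least $c$. By symmetry, $\PP(U>0)\le\frac12-cn^{-1/4}$, whereas (\ref{fs}) would give $\frac12+O(n^{-1/2}\ln n)$. The same example contradicts Lemma 4.5 of \cite{FS22}, on which the proof of (\ref{fs}) rests.
\end{rem}

\begin{rem}
The range in Theorem \ref{th1} is the whole range of moderate deviations. Indeed, $\M(\epsilon,\delta)$ grows with $\epsilon$ and $\delta$. So if $x\to\infty$ and $x(\epsilon+\delta)$ stays away from zero, the theorem applied with smaller parameters gives $\inf_X\Lambda(X,x)\le-cx^2$.
\end{rem}

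\section{Applications}\label{s3}

\subsection{Randomly stopped sums}

Let $S_n$ be as in the first paragraph of the introduction. Let $\tau_n\ge1$ be bounded stopping times such that, for some constant $b>0$,
\[
\PP(|\tau_n-n|\ge t\sqrt n\,)\le C\exp\{-t^2/b^2\},\qquad t>0 .
\]
Landers and Rogge \cite{LR76} showed that the absolute error for random sums is governed by the square root of the fluctuation of $\tau_n/n$. The next theorem bounds the relative error, and gives an explicit constant for the absolute error.

\begin{thm}\label{th3}
Let $W_n=S_{\tau_n}/\sqrt{\tau_n}$. For $0\le x=o(\sqrt n)$,
\begin{equation}\label{app}
\bigg|\ln\frac{\PP(\pm W_n>x)}{\bP(x)}\bigg|=O\bigg(\frac{x^3}{\sqrt n}+\frac{x^{3/2}+(1+x)(\ln n)^{1/4}}{n^{1/4}}\bigg).
\end{equation}
Moreover, $\sup_x|\PP(W_n\le x)-\Phi(x)|\le(\sqrt b/\pi+o(1))(n^{-1}\ln n)^{1/4}$.
\end{thm}

\subsection{Autoregressive processes}

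Let $Z_0=\eta_0$ and $Z_k=\vartheta Z_{k-1}+\eta_k$, where $|\vartheta|<1$ and the $\eta_k$ are i.i.d., bounded and centered, with variance $\sigma^2>0$. The least-squares estimator of $\vartheta$ is $\hat\vartheta_n=\sum_{k=1}^nZ_{k-1}Z_k/\sum_{k=1}^nZ_{k-1}^2$. Theorem 3.3 of \cite{FS22}, which concerns this estimator, was derived from (\ref{fs}) with $\alpha=2$. The next theorem restores its zone of normal convergence $x=o(n^{1/6})$.

\begin{thm}\label{th4}
The bound (\ref{app}) holds for $W_n=\sigma^{-1}(\hat\vartheta_n-\vartheta)(\sum_{k=1}^nZ_{k-1}^2)^{1/2}$, where $W_n=0$ if the sum vanishes.
\end{thm}

We do not decide whether the smaller remainder stated in \cite{FS22} holds for this particular process.

\section{Preliminary lemmas}\label{s4}

A uniform asymptotic statement may be checked along an arbitrary sequence of parameters and martingales, and we pass to subsequences freely. Write $\ell=|\ln\epsilon|$ and $A=m(x)a(x)$.

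It is classical that $0<m'<1$ on $\mathbf R$, and that $x<m(x)<x+1$ for $x\ge0$. Since $(\ln\bP)'=-m$,
\begin{equation}\label{mills}
m(x)y-\frac{y^2}2\le\ln\frac{\bP(x-y)}{\bP(x)}\le m(x)y,\qquad x,y\in\mathbf R .
\end{equation}
For a random variable $Y$, define the shift $\Delta_Y(y)\in[-\infty,\infty]$ by
\[
\PP(Y>y)=\bP\big(y-\Delta_Y(y)\big).
\]
If $Y$ has a continuous law, then $\Delta_{-Y}(y)=-\Delta_Y(-y)$. Suppose that $x\ge0$, $(1+x)\epsilon\to0$ and $y-x=o(1+x)$. Then $m(y)\sim m(x)$ and $a(y)\sim a(x)=o(1+x)$, so (\ref{mills}) gives
\begin{equation}\label{shift}
\ln\frac{\PP(Y>y)}{\bP(y)}=m(x)\Delta_Y(y)+o(A)\qquad\text{whenever }\Delta_Y(y)=O(a(x)).
\end{equation}

As $\qc$ is predictable, $\nu(t)=\max\{k:\qc_k\le t\}$ is a stopping time. If $\nu$ is a stopping time and $D\in\F_\nu$ has positive probability, the differences $(\xi_i\one_{\{i>\nu\}},\F_{i\vee\nu})$ satisfy (A1) under $\PP(\cdot|D)$. Hence bounds that are uniform over martingales may be applied conditionally on $\F_\nu$. (A trivial initial $\sigma$-field is obtained by inserting a zero difference.) A conditionally centered normal difference with conditional variance at most $\epsilon^2$ satisfies (A1).

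The first lemma is standard; compare Section 4 of \cite{FGL13}.

\begin{lemma}\label{l1}
Assume (A1). Let $0\le\lambda\le1/(2\epsilon)$ and $\psi_i(\lambda)=\ln\E(e^{\lambda\xi_i}|\F_{i-1})$. Then
\[
\sigma_i^2\le12\epsilon^2,\qquad \E(\xi_i^2e^{|\xi_i|/(2\epsilon)}|\F_{i-1})\le c\sigma_i^2,\qquad |\psi_i''(\lambda)-\sigma_i^2|\le c\lambda\epsilon\sigma_i^2 .
\]
If $\qc_n\le s$, then for $z>0$,
\begin{equation}\label{max}
\PP\Big(\max_{k\le n}|X_k|\ge z\Big)\le2e^{-\lambda z+\lambda^2s}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\sigma_i^4\le\E(\xi_i^4|\F_{i-1})\le12\epsilon^2\sigma_i^2$. For the second, use $e^{|t|}\le2\cosh t$ and apply (A1) to the power series. Expanding $M=e^{\psi_i}$ in the same way gives $1\le M\le1+\lambda^2\sigma_i^2$, $|M'|\le c\lambda\sigma_i^2$ and $|M''-\sigma_i^2|\le c\lambda\epsilon\sigma_i^2$. The third bound follows from $\psi_i''=M''/M-(M'/M)^2$. Finally, $\exp\{\pm\lambda X_k-\lambda^2\qc_k\}$ are supermartingales, which gives (\ref{max}).
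\end{proof}

We now build the comparison function, in units in which $\epsilon=1$. Its arguments are the remaining variance $s$ and the signed distance $z$ to the threshold. Fix $g(v)=\gamma v^2+f(v)$, where $\gamma$ is a constant and $f$ is a constant plus a smooth function of compact support. Let $P_tg(v)=\E g(e^{-t}v+\sqrt{1-e^{-2t}}\,\N)$. For a large number $S$ and $s\ge S$, put
\[
T=\tfrac12\ln(s/S),\qquad G(s,v)=\int_0^TP_tg(v)\,dt,\qquad \bar v=1+|v| .
\]
From $\partial_tP_tg=(P_tg)''-v(P_tg)'$ we get
\begin{equation}\label{pois}
G_{vv}-vG_v=P_Tg-g .
\end{equation}
We have $P_t(v^2)=1+e^{-2t}(v^2-1)$, $(P_tf)^{(j)}=e^{-jt}P_tf^{(j)}$ and $|P_tf(v)-\E f(\N)|\le ce^{-t}\bar v$. Hence, with constants depending only on $g$,
\begin{gather}
|G|\le c(v^2+\ln s),\qquad |G_v|\le c\bar v,\qquad |\partial_v^jG|\le c\quad(j=2,3,4),\label{Gb}\\
G(s,v)=\tfrac12\gamma v^2(1-e^{-2T})+T\,\E g(\N)+O(\bar v).\label{Ga}
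\end{gather}
For $z\in\mathbf R$ set
\[
\tau=s^{-1/2},\qquad v=\tau z,\qquad w=w(s,z)=v-\tau G(s,v).
\]
By (\ref{Gb}) there is $c_0\in(0,1]$, depending only on $g$, such that for large $S$,
\begin{equation}\label{wv}
|w-v|\le|v|/2+1\qquad\text{if }|z|\le c_0s .
\end{equation}
Define $u(s,z)=\bP(w)$ if $|z|\le c_0s$, and $u(s,z)=\one_{\{z<0\}}$ otherwise.

\begin{lemma}\label{l2}
For each $\eta>0$ there are $\beta\in(0,c_0/2]$ and $S_0$, depending only on $g$ and $\eta$, with the following property. Let $s\ge S\ge S_0$ and $|z|\le\beta s$. Let $\xi$ be a centered variable with variance $\sigma^2$ that satisfies (A1) with $\epsilon=1$. Then
\[
\E u(s,z-\xi)-u(s+\sigma^2,z)=\frac{\tau^3\varphi(w)}2\Big(\frac{\E\xi^3}3(v^2-1)-\sigma^2g(v)+\mathcal E\Big),\qquad |\mathcal E|\le\frac\eta2\sigma^2(1+v^2).
\]
\end{lemma}

\begin{proof}
In the region $|z|\le c_0s$ we have $\tau\bar v\le2$. The operator $\mathcal D=s\partial_s$, taken at fixed $z$, satisfies $\mathcal Dv=-v/2$, $\mathcal D\tau=-\tau/2$ and $\mathcal DT=1/2$. Thus $\mathcal DG=(P_Tg-vG_v)/2$, and both $\mathcal DG$ and $\mathcal D^2G$ are $O(\bar v^2)$. With (\ref{Gb}), this gives in that region
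\[
w_z=\tau(1-\tau G_v)=O(\tau),\qquad |\partial_z^jw|\le c\tau^{j+1}\ \ (j=2,3,4),\qquad |\partial_s^jw|\le c\tau^{2j}\bar v\ \ (j=0,1,2).
\]
By the chain rule,
\begin{equation}\label{u4}
|u_{zzzz}|+|u_{ss}|\le c\tau^4\bar v^3\varphi(w).
\end{equation}

Now let $|z|\le\beta s$ and $\mu=\tau(\bar v+\ln s)$. Since $\mu\le\beta+2S^{-1/2}\ln S$, we can make $\mu$ as small as we wish. Direct differentiation and (\ref{pois}) give
\begin{align}
u_s-\tfrac12u_{zz}&=-\varphi(w)\big(w_s+\tfrac12ww_z^2-\tfrac12w_{zz}\big)\nonumber\\
&=\tfrac12\tau^3\varphi(w)\big(g(v)-\tau(2GG_v+wG_v^2)\big)=\tfrac12\tau^3\varphi(w)\big(g(v)+O(\mu\bar v^2)\big).\label{heat}
\end{align}
Since $w=v+O(\mu\bar v)$ and $w_z=\tau(1+O(\mu))$, we also have
\begin{equation}\label{u3}
-u_{zzz}=\varphi(w)\big((w^2-1)w_z^3-3ww_zw_{zz}+w_{zzz}\big)=\tau^3\varphi(w)\big(v^2-1+O(\mu\bar v^2)\big).
\end{equation}

It remains to bound the Taylor remainders. If $s\le s'\le s+12$ and $|t|\le c_0s/2$, then $w'=w(s',z-t)$ satisfies $|w'-w|\le c\tau(1+|t|)$. As $\tau|w|\le c\mu$, for small $\mu$ we get
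\[
\varphi(w')\le\varphi(w)e^{|w||w'-w|}\le2\varphi(w)e^{|t|/4}.
\]
The value of $\bar v$ at $(s',z-t)$ is at most $\bar v(1+|t|)$. Write
\[
u(s,z-t)=u-tu_z+\tfrac12t^2u_{zz}-\tfrac16t^3u_{zzz}+\mathcal R(t).
\]
By (\ref{u4}), for $|t|\le c_0s/2$,
\[
|\mathcal R(t)|\le c\tau^4\bar v^3\varphi(w)\,t^2e^{|t|/2}.
\]
This also holds for $|t|>c_0s/2$. Indeed, then $|\mathcal R(t)|\le c|t|^3$, while $\tau^4\varphi(w)e^{|t|/4}\ge1$ for small $\beta$ and large $S$, because $|w|\le2\beta\sqrt s+1$. By Lemma \ref{l1}, $\E|\mathcal R(\xi)|\le c\sigma^2\tau^4\bar v^3\varphi(w)$. Since $\sigma^2\le12$, (\ref{u4}) gives the same bound for $|u(s+\sigma^2,z)-u-\sigma^2u_s|$. As $\tau\bar v\le\mu$, these bounds together with (\ref{heat}) and (\ref{u3}) yield $|\mathcal E|\le c\mu\sigma^2\bar v^2$, which proves the lemma.
\end{proof}

We apply Lemma \ref{l2} to martingales completed by a small Gaussian term. Let $y\in\mathbf R$ and $d>0$ satisfy
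\begin{equation}\label{dcond}
\epsilon\to0,\qquad d\to0,\qquad \frac{d^2}{\epsilon^2(y^2+\ell)}\to\infty .
\end{equation}
If $\qc_n\le1-d^2$, put $\widehat X=X_n+\sqrt{1-\qc_n}\,\N$.

Two martingales play a special role. Let $n=\lceil\epsilon^{-3}\rceil$ and $q=(1-d^2)/(9\epsilon^2n)\le\epsilon$. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ and centered, with the two values $3\epsilon$ and $-3\epsilon q$. Then
\[
\E\zeta_k^2=9\epsilon^2q,\qquad \E\zeta_k^3=3\epsilon(1-q)\E\zeta_k^2 .
\]
Take $\xi_k=e_k\zeta_k$ with predictable signs $e_k$, so that $\qc_k=9\epsilon^2qk$ and $\qc_n=1-d^2$. We write $V_\circ$ for $\widehat X$ when $e_k\equiv1$. For $x\in\mathbf R$, we write $V_x$ for $\widehat X$ when
\[
e_k=-1\quad\text{if and only if}\quad |x-X_{k-1}|<\sqrt{1-\qc_k}.
\]

\begin{lemma}\label{l3}
Assume (\ref{dcond}).
\begin{description}
\item[{[i]}] If (A1) holds and $\qc_n\le1-d^2$, then $|\Delta_{\widehat X}(y)|\le(1+o(1))a(y)$.
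\item[{[ii]}] $\Delta_{V_\circ}(y)\ge\epsilon y^2/2-o(a(y))$.
\item[{[iii]}] If $y-x=o(d)$, then $\Delta_{V_x}(y)\ge\epsilon(y^2/2+\kappa|\ln d|)-o(a(y))$.
\end{description}
\end{lemma}

\begin{proof}
By appending small conditionally normal differences we may assume $\qc_n=1-d^2$; this does not change the law of $\widehat X$. Fix $\eta$ and $g$, and take $\beta$ from Lemma \ref{l2}. Put
\[
S=\frac{d^2}{\epsilon^2},\qquad s_k=\frac{1-\qc_k}{\epsilon^2},\qquad z_k=\frac{y-X_k}\epsilon,\qquad \nu=\min\{k:|z_k|>\beta s_k/2\}\wedge n,
\]
and $M_k=u(s_{k\wedge\nu},z_{k\wedge\nu})$. We claim that
\begin{equation}\label{term}
\big|\PP(\widehat X>y|\F_\nu)-M_n\big|\le3e^{-cS}.
\end{equation}
If $|z_\nu|\le\beta s_\nu/2$, then $\nu=n$, and both terms equal $\bP(z_n/\sqrt S)$ because $G(S,\cdot)=0$. Otherwise both are close to $\one_{\{z_\nu<0\}}$. For $M_n$ this follows from (\ref{wv}), since $|v|>\beta\sqrt S/2$. For the conditional probability, split $d\N$ into small steps and use (\ref{max}) with $\lambda=\beta/(4\epsilon)$; the error is at most $2e^{-\beta^2S/16}$. This proves (\ref{term}).

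Since $|y|\epsilon\to0$, we have $M_0=\bP(w_0)$, where $w_0=y-\epsilon G(\epsilon^{-2},y)$ and $|w_0|\le2|y|+1$. By (\ref{dcond}), eventually $3e^{-cS}\le\epsilon\varphi(2|y|+2)$, so the error in (\ref{term}) is absorbed by moving $w_0$ by $\epsilon$. Now use (\ref{Ga}) with $T=|\ln d|\le\ell$. We find that the quantity
\begin{equation}\label{val}
\epsilon\big(\gamma y^2/2+|\ln d|\,\E g(\N)\big)
\end{equation}
bounds $\Delta_{\widehat X}(y)$, up to $o(a(y))$, from above if $(M_k)$ is a supermartingale and from below if it is a submartingale.

For $k\le\nu$ we have $|z_{k-1}|\le\beta s_{k-1}/2\le\beta s_k$. So Lemma \ref{l2} applies to the conditional law of $\xi_k/\epsilon$ at $(s,z)=(s_k,z_{k-1})$, where $v=(y-X_{k-1})/\sqrt{1-\qc_k}$. Choose a smooth $f_\eta$ of compact support with $|f_\eta(v)-2(1-v^2)_+|\le\eta$, and put $g_\pm(v)=v^2-1+f_\eta(v)\pm2\eta(1+v^2)$. Then
\[
g_+(v)\ge|v^2-1|+\eta(1+v^2),\qquad g_-(v)\le|v^2-1|-\eta(1+v^2),
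\]
and for both functions $\gamma=1+O(\eta)$ and $\E g_\pm(\N)=\kappa+O(\eta)$.

[i] Take $g=g_+$. By (A1), $|\E\xi^3|\le3\sigma^2$ in Lemma \ref{l2}, so $(M_k)$ is a supermartingale. Letting $\eta\to0$ in (\ref{val}) gives the upper bound for $\Delta_{\widehat X}(y)$. Applying it to $-X$ and $-y$ gives the lower bound.

[ii] Take $g(v)=v^2-1-\eta(1+v^2)$, for which $\gamma=1-\eta$ and $\E g(\N)=-2\eta$. Here $\E\xi^3=3(1-q)\sigma^2$ with $q\to0$, so $(M_k)$ is eventually a submartingale. Let $\eta\to0$.

[iii] Take $g=g_-$. If $e_k(v^2-1)<0$, then $||v|-1|\le|y-x|/d=o(1)$. Hence $e_k(v^2-1)\ge|v^2-1|-o(1)$ in all cases. Since $\E\xi^3=3(1-q)e_k\sigma^2$, the sequence $(M_k)$ is eventually a submartingale. Let $\eta\to0$.
\end{proof}

The last lemma removes the Gaussian term. Its proof uses Theorem 3.1 of \cite{FGL13}: if (A1) holds and $|\qc_n-1|\le r\le\frac14$, then
\begin{equation}\label{BE}
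\sup_y|\PP(X_n\le y)-\Phi(y)|\le c\big(\epsilon|\ln\epsilon|+\sqrt r\,\big).
\end{equation}

\begin{lemma}\label{l4}
Assume (A1) and $1-12\epsilon^2\le\qc_n\le1$. If $y\ge-1$ and $(2+y)\epsilon\to0$, then
\[
|\Delta_{X_n}(y)|\le(1+o(1))a(y).
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $y^2/\ell\to\infty$.} Choose $\omega\to\infty$ with $\omega^4(\ell/y^2+y\epsilon)\to0$, and put
\[
d=\omega\epsilon y,\qquad b=\epsilon y^2/\omega,\qquad p=e^{-b^2/(4d^2)}=e^{-y^2/(4\omega^4)} .
\]
Let $Y=X_n+\sigma\N$, where $\sigma^2=1+d^2-\qc_n\in[d^2,2d^2]$. Both $b$ and $yd^2$ are $o(a(y))$. So Lemma \ref{l3}[i], applied to $X/\sqrt{1+d^2}$, gives
\begin{equation}\label{Yb}
|\Delta_Y(y\pm b)|\le(1+o(1))a(y).
\end{equation}
Since $b\ge2d^2y$, we have $\bP((b+t)/\sigma)\le pe^{-yt}$ for $t\ge0$. Therefore
\[
(1-p)\PP(X_n>y)\le\PP(Y>y-b),\qquad \PP(Y>y+b)\le\PP(X_n>y)+p\,\E e^{y(X_n-y)} .
\]
By Lemma \ref{l1}, $\E e^{y(X_n-y)}\le e^{-y^2/2+cy^3\epsilon}$. By (\ref{Yb}), $\PP(Y>y+b)\ge e^{-y^2/2-c(y^3\epsilon+\ell)}$. As $y^3\epsilon+\ell=o(|\ln p|)$, it follows that
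\[
(1-\epsilon)\PP(Y>y+b)\le\PP(X_n>y)\le(1-\epsilon)^{-1}\PP(Y>y-b).
\]
A factor $1-\epsilon$ corresponds to a shift of order at most $\epsilon$, so (\ref{Yb}) gives the assertion.

\emph{Case 2: $y^2=O(\ell)$.} Put $d=\epsilon\ell$, $\nu=\nu(1-d^2)$, $\sigma^2=1-\qc_\nu\in[d^2,2d^2]$ and $Y=X_\nu+\sigma\N$. Uniformly in $|y'-y|\le2d\ell^2$, we have $\varphi(y')\sim\varphi(y)$ and, by Lemma \ref{l3}[i],
\begin{equation}\label{Yc}
|\Delta_Y(y')|\le(1+o(1))a(y)=O(d).
\end{equation}
Let $I_j=(y+jd,y+(j+1)d]$. Given $\F_\nu$, on $\{X_\nu\in I_j\}$ the variable $Y$ lies in $I_j$ with probability at least $\varphi(1)/2$. Hence (\ref{Yc}) gives
\[
\PP(X_\nu\in I_j)\le c\,\PP(Y\in I_j)\le cd\varphi(y),\qquad|j|\le\ell^2 .
\]
Given $\F_\nu$, the martingale $(X_k-X_\nu)/\sigma$, $k\ge\nu$, satisfies (A1) with parameter $1/\ell$, and its final quadratic characteristic is within $12/\ell^2$ of $1$. By (\ref{BE}), and by (\ref{max}) with $\lambda=1$, on $\{X_\nu\in I_j\}$ we have
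\[
\big|\PP(X_n>y|\F_\nu)-\PP(Y>y|\F_\nu)\big|\le c\min\{\ell^{-1}\ln\ell,\,e^{-|j|/2}\}.
\]
Summing over $j$, we get
\[
|\PP(X_n>y)-\PP(Y>y)|\le cd\varphi(y)\ell^{-1}(\ln\ell)^2+ce^{-\ell^2/2}\le c\epsilon(\ln\ell)^2\varphi(y).
\]
Thus $\Delta_{X_n}(y)-\Delta_Y(y)=O(\epsilon(\ln\ell)^2)=o(a(y))$, and (\ref{Yc}) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s5}

In this section $(1+x)\epsilon+r\to0$, and we write
\[
h=m(x)\sqrt{r/2},\qquad \Gamma=x^2+|\ln r|,\qquad L_\pm=L_\pm(r)=A+|\ln H_\theta(\pm h)| .
\]
Note that $h-x\sqrt{r/2}\to0$. By (\ref{H}),
\begin{equation}\label{Lb}
L_\pm\ge c\min\{1,h\}\ge c\sqrt r,\qquad L_\pm\le A+c(h+h^2)=o(1+x^2).
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{-b\Gamma})$ for some fixed $b>\frac12$. By (\ref{Lb}), adding a negligible quantity to $\bP(x)e^{O(L_\pm)}$ changes its logarithm by $O(r^b)=o(L_\pm)$.

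We first explain the functions $H_\theta$. For $t\in\mathbf R$ let
\[
Q(t)=\sup_{0\le s\le1}(B_s-2\theta ts)-(\tfrac12-\theta)t .
\]
This variable has a continuous law, and
\begin{equation}\label{HQ}
\E e^{2tQ(t)}=H_\theta(t).
\end{equation}
For $\theta=0$ this holds because $\sup_{s\le1}B_s$ has the law of $|\N|$. For $\theta=\frac12$ the left side is the finite-horizon functional of Pickands \cite{Pi69}. In that case $\PP(Q(t)>z)=\bP(z+t)+e^{-2tz}\bP(z-t)$ for $z\ge0$, so
\[
\E e^{2tQ(t)}=1+2t\int_0^\infty\big(e^{2tz}\bP(z+t)+\bP(z-t)\big)dz=2\Phi(t)+2t\big(t\Phi(t)+\varphi(t)\big).
\]

\begin{lemma}\label{l5}
Suppose that $h\to h_0<\infty$. Let $R$ be random variables such that $R/\sqrt{2r}\to\pm Q(\pm h_0)$ in law, and $\limsup\E e^{K|R|/\sqrt r}<\infty$ for every $K$. Then
\[
\ln\frac{\E\bP(x-R)}{\bP(x)}\sim\ln H_\theta(\pm h).
\]
\end{lemma}

\begin{proof}
Let $Z=R/\sqrt{2r}$. By (\ref{mills}), the ratio lies between $\E e^{2hZ-rZ^2}$ and $\E e^{2hZ}$. If $h_0>0$, both tend to $H_\theta(\pm h_0)\ne1$, by (\ref{HQ}) and uniform integrability. If $h_0=0$, both equal $1+2h\E Z+O(h^2)$, because $r=O(h^2)$. Since $\E Z\to\pm\sqrt{2/\pi}$, the assertion follows from (\ref{H}).
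\end{proof}

\subsection{Bounds for all martingales}

Continue $X$ beyond time $n$ by independent symmetric steps $\pm\epsilon$. Put $\mathcal W=\{k:|\qc_k-1|\le r\}$ and
\[
E_+=\{X_k>x\qc_k^\theta\text{ for some }k\in\mathcal W\},\qquad E_-=\{X_k>x\qc_k^\theta\text{ for all }k\in\mathcal W\}.
\]
On $\{|\qc_n-1|\le r\}$ we have $E_-\subseteq\{U>x\}\subseteq E_+$. So part [i] of Theorem \ref{th2} follows from the next lemma.

\begin{lemma}\label{l6}
Under (A1), $\PP(E_+)\le\bP(x)e^{(1+o(1))L_+}$ and $\PP(E_-)\ge\bP(x)e^{-(1+o(1))L_-}$.
\end{lemma}

\begin{proof}
The event $E_+$ increases with $r$, the event $E_-$ decreases, and $L_\pm(\epsilon^2\ell)\sim A$ by (\ref{Lb}). We may therefore assume $r\ge\epsilon^2\ell$.

Let $\nu=\nu(1-r)$ and $V=X_\nu/\sqrt{1-r}$. Lemma \ref{l4} applies to $V$ with parameter $\epsilon/\sqrt{1-r}$. By (\ref{shift}),
\begin{equation}\label{V}
\bigg|\ln\frac{\PP(V>y)}{\bP(y)}\bigg|\le(1+o(1))A\qquad\text{if }y-x=o(1+x).
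\end{equation}
For $k\in\mathcal W$, the inequality $X_k>x\qc_k^\theta$ is equivalent to $V>x-R_k$, where
\begin{align}
\sqrt{1-r}\,R_k&=X_k-X_\nu+x\big(\sqrt{1-r}-\qc_k^\theta\big)\nonumber\\
&=X_k-X_\nu-\theta x(\qc_k-1+r)-(\tfrac12-\theta)xr+O(xr^2).\label{R}
\end{align}
Thus $E_\pm=\{V>x-R^\pm\}$, with $R^+=\max_{\mathcal W}R_k$ and $R^-=\min_{\mathcal W}R_k$.

\emph{Case 1: $h\to h_0<\infty$.} Take arbitrary events $D\in\F_\nu$ of positive probability. Under $\PP(\cdot|D)$, consider the process
\[
(X_{\nu(1-r+2rs)}-X_\nu)/\sqrt{2r},\qquad 0\le s\le1 .
\]
Its quadratic characteristic is $s+O(\epsilon^2/r)$, and the conditional fourth moments of its differences sum to $O(\epsilon^2/r)=o(1)$. Convergence of the characteristic and the conditional Lindeberg condition imply convergence in law to $B$, by the functional central limit theorem for martingales \cite[Theorem 3.2]{H82}. So (\ref{R}) gives $R^\pm/\sqrt{2r}\to\pm Q(\pm h_0)$ in law under $\PP(\cdot|D)$. Moreover, by (\ref{max}),
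\begin{equation}\label{Rt}
\PP(|R^\pm|>z+cxr\,|D)\le2e^{-\lambda z/2+3\lambda^2r},\qquad z>0,\quad 0\le\lambda\le1/(2\epsilon).
\end{equation}

Let $\widetilde R^\pm$ be independent of $V$, with laws defined by
\[
\PP(\pm\widetilde R^\pm>z)=\sup_D\PP(\pm R^\pm>z|D).
\]
The right side is nonincreasing and lower semicontinuous in $z$, so by (\ref{Rt}) it is a tail function. Since the events $D$ were arbitrary, $\widetilde R^\pm/\sqrt{2r}\to\pm Q(\pm h_0)$ in law. Also, $\widetilde R^\pm$ satisfies (\ref{Rt}) with the factor $4$ in place of $2$. Taking for $\lambda$ large multiples of $r^{-1/2}$, we see that Lemma \ref{l5} applies to $\widetilde R^\pm$.

Next take $\lambda=\min\{1/(2\epsilon),(1+x)/\sqrt r\}$ and $\rho=cxr+14\Gamma/\lambda$. Since $\lambda/(1+x)\to\infty$ and $\lambda\ge r^{-1/2}$, we have $\rho=o(1+x)$. Also
\[
\PP(|\widetilde R^\pm|>\rho)\le4e^{-7\Gamma+3(1+x)^2}\le e^{-\Gamma}.
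\]
Conditioning first on $\F_\nu$ and then on $\widetilde R^\pm$, and using (\ref{V}), we obtain
\begin{align*}
\PP(E_+)&\le\PP(V>x-\widetilde R^+)\le e^{(1+o(1))A}\,\E\bP(x-\widetilde R^+)+e^{-\Gamma},\\
\PP(E_-)&\ge\PP(V>x-\widetilde R^-)\ge e^{-(1+o(1))A}\,\E\bP(x-\widetilde R^-)-e^{-\Gamma}.
\end{align*}
As $e^{-\Gamma}$ is negligible, Lemma \ref{l5} gives both assertions.

\emph{Case 2: $h\to\infty$.} Now $x\to\infty$ and $x^2r\sim2h^2$. Cover $[1-r,1+r]$ by $O(h^2)$ intervals $[t_j(1-x^{-2}),t_j(1+x^{-2})]$ with $|t_j-1|\le r$. Apply Case 1 to $X/\sqrt{t_j}$, with $xt_j^{\theta-1/2}$ and $x^{-2}$ in place of $x$ and $r$, and sum over $j$. This gives
\[
\PP(E_+)\le ch^2e^{(1+o(1))A}\,\bP\big(x(1+r)^{\theta-1/2}\big).
\]
By (\ref{mills}) and (\ref{H}), this is the required upper bound for both values of $\theta$.

For the lower bound let $\lambda=\theta x$ and $\nu'=\nu(1+r)$. Let $\PP_\lambda$ have the density
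\[
Z=\exp\Big\{\sum_{\nu<i\le\nu'}\big(\lambda\xi_i-\psi_i(\lambda)\big)\Big\}
\]
with respect to $\PP$. Under $\PP_\lambda$, the sums $M_k=\sum_{\nu<i\le k\wedge\nu'}(\xi_i-\psi_i'(\lambda))$ form a martingale, whose quadratic characteristic is at most $3r$ by Lemma \ref{l1}. By Doob's inequality, $\Omega_0=\{\max_k|M_k|\le3\sqrt r\}$ satisfies $\PP_\lambda(\Omega_0|\F_\nu)\ge2/3$. We have $\sqrt r=o(xr)$, $\lambda\epsilon\to0$ and $\epsilon^2=o(r)$. Hence Lemma \ref{l1} shows that on $\Omega_0$, for all $k\in\mathcal W$,
\[
X_k-X_\nu=\theta x(\qc_k-1+r)+o(xr),\qquad \ln Z=(\theta^2+o(1))x^2r,
\]
with deterministic bounds for the remainders. So $\PP(\Omega_0|\F_\nu)\ge e^{-(\theta^2+o(1))x^2r}$, and by (\ref{R}) we have $R^-\ge-(\frac12-\theta+o(1))xr$ on $\Omega_0$. By (\ref{V}) and (\ref{mills}),
\[
\PP(E_-)\ge\bP(x)\exp\big\{-(1+o(1))A-\big(\theta^2+\tfrac12-\theta+o(1)\big)x^2r\big\}.
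\]
The last term in the exponent is asymptotic to $-h^2$ for $\theta=0$ and to $-h^2/2$ for $\theta=\frac12$. By (\ref{H}), this completes the proof.
\end{proof}

\subsection{Extremal martingales}

We prove part [ii] of Theorem \ref{th2}. Fix the sign. In view of part [i], the relation for $\Lambda$ will follow from $\pm\Lambda(X,x)\ge(1-o(1))L_\pm$. Put $\rho=5\sqrt{r\Gamma}=o(1+x)$.

\emph{Step 1: the choice of skewness.} We choose a variable $V$ such that, uniformly in $|y-x|\le\rho$,
\begin{equation}\label{Vx}
|\Delta_V(y)|\le2a(x)\qquad\text{and}\qquad \pm\ln\frac{\PP(V>y)}{\bP(y)}\ge A-o(L_\pm).
\end{equation}
If $x\le\ell$ and $r\le\epsilon^2\ell^4$, take $d=\epsilon\ell^4$ and $V=\pm V_{\pm x}$. Then $\rho=O(\epsilon\ell^3)=o(d)$ and $|\ln d|\sim\ell$. So (\ref{Vx}) follows from Lemma \ref{l3}[i], [iii] and (\ref{shift}).

Otherwise take $d^2=\epsilon(x+\ell)$, which satisfies (\ref{dcond}), and $V=\pm V_\circ$. In this case $m(x)\epsilon\ell=o(L_\pm)$. Indeed, $m(x)\epsilon\ell$ is $o(A)$ if $x>\ell$, and it is $o(\min\{1,h\})$ if $x\le\ell$ and $r>\epsilon^2\ell^4$. So (\ref{Vx}) follows from Lemma \ref{l3}[i], [ii] and (\ref{shift}).

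Let $V^{(J)}$ be obtained from $V$ by replacing $d\N$ by a sum of $J$ independent symmetric steps $\pm d/\sqrt J$. For large $J$ it is the final value of a martingale with $|\xi_i|\le3\epsilon$ and $\qc_n=1$. As $J\to\infty$ it converges in law to $V$, which has a density. If $L_\pm\sim A$, this martingale proves the assertion, by (\ref{Vx}) with $y=x$. From now on we may therefore assume $A=O(|\ln H_\theta(\pm h)|)$. Then
\begin{equation}\label{arho}
a(x)=O\big((h+h^2)/m(x)\big)=O(\rho).
\end{equation}

\emph{Step 2: the Brownian window.} In analogy with (\ref{R}), put
\[
R_t=x+\frac{B_{t-1+r}-xt^\theta}{\sqrt{1-r}},\qquad |t-1|\le r,
\]
and let $R^+$ and $R^-$ be the maximum and the minimum of $R_t$. We have $|R_t|\le2\sup_{s\le2r}|B_s|+cxr$, so
\begin{equation}\label{Rrho}
\PP\big(\sup\nolimits_t|R_t|\ge\rho\big)\le2e^{-\Gamma}.
\end{equation}
Let $p_\pm=\E\bP(x-R^\pm)$. Then $p_+$ is the probability that $B_t>xt^\theta$ for some $t\in[1-r,1+r]$, and $p_-$ is the probability that this holds for all such $t$. We claim that
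\begin{equation}\label{p}
\pm\ln\big(p_\pm/\bP(x)\big)\ge(1-o(1))|\ln H_\theta(\pm h)| .
\end{equation}
If $h\to h_0<\infty$, this follows from Lemma \ref{l5} and Brownian scaling. Let $h\to\infty$. For $\theta=0$ it follows from $p_+\ge\bP(x/\sqrt{1+r})$, $p_-\le\bP(x/\sqrt{1-r})$ and (\ref{mills}).

For $\theta=\frac12$, let $F_t=\{B_t>x\sqrt t\}$. For $s\le t$, the variables $B_s/\sqrt s$ and $B_t/\sqrt t$ have correlation $\varrho=\sqrt{s/t}$. Considering their sum, and using that $\bP(y)e^{y^2/2}$ decreases, we get
\[
\PP(F_s\cap F_t)\le\bP\big(x\sqrt{2/(1+\varrho)}\big)\le\bP(x)e^{-x^2(1-\varrho)/4}.
\]
With $s=1-r$ and $t=1+r$, this gives $p_-\le\bP(x)e^{-(1+o(1))h^2/2}$. Next consider the points $t_j=(1-r)e^{j/x^2}$ of $[1-r,1+r]$, whose number is of order $h^2$. They satisfy $\PP(F_{t_i}\cap F_{t_j})\le\bP(x)e^{-|i-j|/16}$. By the Cauchy--Schwarz inequality,
\[
p_+\ge\frac{\big(\sum_j\PP(F_{t_j})\big)^2}{\sum_{i,j}\PP(F_{t_i}\cap F_{t_j})}\ge ch^2\,\bP(x).
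\]
By (\ref{H}), this proves (\ref{p}).

Now condition on $R^\pm$, which is independent of $V$. By (\ref{Vx}), (\ref{Rrho}) and (\ref{p}),
\begin{equation}\label{VR}
\pm\ln\frac{\PP(V>x-R^\pm)}{\bP(x)}\ge(1-o(1))L_\pm .
\end{equation}
By (\ref{Vx}) and (\ref{arho}), we also have
\begin{equation}\label{act}
\PP(|V-x|\le\rho)\le(2\rho+4a(x))\,\varphi\big((x-\rho-2a(x))_+\big)\le e^{-(1/2-o(1))\Gamma}.
\end{equation}

\emph{Step 3: the stopping rule.} Run first the martingale of Step 1, multiplied by $\sqrt{1-r}$. It ends at $\sqrt{1-r}\,V^{(J)}$ with quadratic characteristic $1-r$. Continue it by $2J$ independent symmetric steps $\pm\sqrt{r/J}$. The quadratic characteristic then runs through a grid of $[1-r,1+r]$ that contains $1$. For $t$ in this grid, define $R^{(J)}_t$ and $R^{(J),\pm}$ as in Step 2, with this walk in place of $B$.

If $|V^{(J)}-x|>\rho$, stop at $t=1$. Otherwise stop at the first grid point $t$ at which
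\[
V^{(J)}>x-R^{(J)}_t\quad\text{(for the sign $+$)},\qquad V^{(J)}\le x-R^{(J)}_t\quad\text{(for the sign $-$)},
\]
and at $1+r$ if there is no such point. Let $X$ be the stopped martingale. Then $|\qc_n-1|\le r$, and $\qc_n=1$ unless $|V^{(J)}-x|\le\rho$. Moreover, the events $\{U>x\}$ and $\{V^{(J)}>x-R^{(J),\pm}\}$ coincide on $\{\max_t|R_t^{(J)}|<\rho\}$.

Let $J\to\infty$ with all other parameters fixed. By Donsker's theorem, $(V^{(J)},R^{(J),+},R^{(J),-})$ converges in law to $(V,R^+,R^-)$. Recall that $V$ has a density and is independent of $R^\pm$. Using (\ref{Rrho}), we can thus choose $J$ so large that $|\xi_i|\le3\epsilon$ and
\[
\big|\PP(U>x)-\PP(V>x-R^\pm)\big|\le3e^{-\Gamma},\qquad \PP(\qc_n\ne1)\le\PP(|V-x|\le\rho)+e^{-\Gamma}.
\]
Since $e^{-\Gamma}$ is negligible, (\ref{VR}) and (\ref{act}) complete the proof of Theorem \ref{th2}. \qed

\section{Proofs of Theorem \ref{th1} and its corollaries}\label{s6}

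\subsection{Proof of Theorem \ref{th1}}

Fix $\gamma>0$ and let $r=\gamma r_*$. Then $r\to0$, and
\[
|\ln r|=\frac2\alpha|\ln\delta|+O\big(\ln(x^2+|\ln\delta|)\big).
\]
Hence $r^\alpha\delta^{-2}\sim\gamma^\alpha\Gamma/2$, where $\Gamma=x^2+|\ln r|\to\infty$.

If $\gamma>1$, condition (A2) shows that $\PP(|\qc_n-1|>r)$ is negligible. By Theorem \ref{th2}[i], uniformly over $\M(\epsilon,\delta)$,
\[
-(1+o(1))L_-(\gamma r_*)\le\Lambda(X,x)\le(1+o(1))L_+(\gamma r_*).
\]
If $\gamma<1$, the martingales of Theorem \ref{th2}[ii] eventually satisfy $\PP(\qc_n\ne1)\le Ce^{-r^\alpha\delta^{-2}}$. As $|\qc_n-1|\le r$, they belong to $\M(\epsilon,\delta)$, and they have $\Lambda(X,x)\sim\pm L_\pm(\gamma r_*)$.

By (\ref{H}) and continuity, $\ln H_\theta(\sqrt\gamma\,h)/\ln H_\theta(h)\to1$ as $\gamma\to1$, uniformly in $h\ne0$. Letting $\gamma\to1$ proves both relations. The extremal martingales have $|\xi_i|\le3\epsilon$, and the class is invariant under $X\mapsto-X$. This gives the last assertion. \qed

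\subsection{Proof of Corollary \ref{co1}}

Let $h=m(x)\sqrt{r_*/2}$. By Theorem \ref{th1} and (\ref{H}), the supremum is of order $A+h+h^2$. Since $m(x)\asymp1+x$,
\[
A\asymp x^3\epsilon+(1+x)\epsilon\ell,\qquad h\asymp(x^{1+\alpha}\delta)^{\frac1\alpha}+(1+x)(\delta^2|\ln\delta|)^{\frac1{2\alpha}}.
\]
If $x^2\le|\ln\delta|$, then $h\to0$; otherwise $h\asymp(x^{1+\alpha}\delta)^{1/\alpha}$. This gives the stated order, and shows that $h\to0$ if and only if $x^{1+\alpha}\delta\to0$. In the same way, $A\to0$ if and only if $x^3\epsilon\to0$. \qed

\subsection{Proof of Corollary \ref{co2}}

Put $b(x)=\varphi(x)\big(a(x)+2\sqrt{r_*(x)/\pi}\big)$. The right side in the corollary equals $b(0)$. From $1+t\le e^t$ we get
\[
a(x)\le a(0)e^{x^2/(2\kappa\ell)},\qquad \sqrt{r_*(x)}\le\sqrt{r_*(0)}\,e^{x^2/(4|\ln\delta|)} .
\]
So $b(x)\le b(0)$ for small $\epsilon$ and $\delta$. Let $x_0=2\sqrt{|\ln b(0)|}$. Then $x_0^2=O(\min\{\ell,|\ln\delta|\})$, so $L_\pm(r_*)\to0$ uniformly on $[0,x_0]$. By Theorem \ref{th1} and (\ref{H}),
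\[
\sup_{X\in\M(\epsilon,\delta)}|\PP(U>x)-\bP(x)|\sim b(x)\qquad\text{uniformly in }0\le x\le x_0 .
\]
For $x>x_0$, monotonicity shows that both $\PP(U>x)$ and $\bP(x)$ are at most $2\bP(x_0)\le2b(0)^2$. Negative $x$ are handled by passing to $-X$ and taking left limits. This proves the first assertion.

The upper bound in (\ref{bdd}) follows from it, with $\epsilon/3$ in place of $\epsilon$, $\alpha=1$ and $\delta=\epsilon$. The lower bound follows from Theorem \ref{th2}[ii], with $\epsilon/3$ in place of $\epsilon$, $x=0$ and $r=\epsilon^2$. \qed

\section{Proofs of Theorems \ref{th3} and \ref{th4}}\label{s7}

For Theorem \ref{th3}, take $\xi_i=n^{-1/2}\eta_i\one_{\{i\le\tau_n\}}$. The exponential moment gives $|\E\eta_1^k|\le\frac12k!\,K^{k-2}$ for some $K$ and all $k\ge2$, so (A1) holds with $\epsilon=K/\sqrt n$. The final quadratic characteristic is $\tau_n/n$, so (A2) holds with $\alpha=2$ and $\delta=b/\sqrt n$. Now apply Corollaries \ref{co1} and \ref{co2} with $\theta=\frac12$.

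For Theorem \ref{th4}, let $v_n=\sigma^2\sum_{k=1}^n\E Z_{k-1}^2\ge n\sigma^4$ and $\xi_k=Z_{k-1}\eta_k/\sqrt{v_n}$. Then $W_n=X_n/\sqrt{\qc_n}$ and $\E\qc_n=1$. The $Z_k$ are uniformly bounded, so (A1) holds with $\epsilon=c/\sqrt n$. Changing $\eta_i$ changes $Z_k$ by at most $c|\vartheta|^{k-i}$ for $k\ge i$, and hence changes $\qc_n$ by at most $c/n$. The bounded differences inequality \cite{Mc89} gives $\PP(|\qc_n-1|\ge t)\le2e^{-cnt^2}$. Corollary \ref{co1} with $\alpha=2$ completes the proof. \qed

\end{document}
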